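\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Multivariate R\'{e}nyi Divergence, Joint Range of Several
Relative Entropies, and a Sharp Pinsker-Type Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sason found the locus of $(D(Q\|P_1),D(Q\|P_2))$ when $P_1$ and $P_2$ are
separated in total variation. This paper determines the exact locus of
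$(D(Q\|P_1),\ldots,D(Q\|P_m))$ for every $m$, under an arbitrary lower bound on
each pairwise total variation distance. The locus is closed and convex, and its
supporting hyperplanes are given by an explicit finite-dimensional concave
program. All its points are attained on $\min\{m!,\,m(m+3)/2\}$ letters, and
$m(m-1)/2$ letters can be necessary. For a common separation, its intersection
with the diagonal gives the exact minimum of the multivariate Chernoff
information, which exceeds the pairwise bound by a factor approaching three for
many weakly separated measures.
\par The second part of the paper proves a Pinsker-type inequality for the
multivariate R\'{e}nyi divergence, with the best constant for every vector of
weights. This leads to closed-form limiting shapes of the locus for small and
for large separation, with error bounds that do not depend on $m$.
\end{abstract}

\section{Introduction}

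Tight bounds between divergences of two probability measures are well
understood. The smallest relative entropy compatible with a given total
variation distance was found in \cite{FHT}, and the corresponding problem for
$f$-divergences was solved in \cite{Gilardoni06,ReidW}. Joint ranges of
$f$-divergences of one pair of measures are treated in \cite{HV,GSS}. Recent
contributions include optimal Pinsker-type bounds for two quantum states
\cite{WKS}, and the maximal relative entropy under two $\chi^2$ constraints
\cite{Sason26}.

The work closest to ours is that of Sason \cite{Sason16}, who considered two
measures with $|P_1-P_2|\ge\eps$ together with a free reference measure $Q$.
By \cite[Theorem~1]{Sason16}, the possible values of
$(d_1,d_2)=(D(Q\|P_1),D(Q\|P_2))$ are exactly the solutions of
\begin{equation}\label{eq:sason}
\alpha d_1+(1-\alpha)d_2\ \ge\ (1-\alpha)\min_{|P_1-P_2|\ge\eps}
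D_\alpha(P_1\|P_2),\qquad\forall\,\alpha\in(0,1),
\end{equation}
and two letters suffice to attain each of them. This region meets the diagonal
first at the minimal Chernoff information $-\frac12\log(1-\frac14\eps^2)$,
which was computed in \cite{Sason15}.

For $m$ measures, the role of $D_\alpha$ is played by the logarithm of the
Hellinger transform \cite{Matusita,Toussaint}, which, suitably normalized, is
called the multivariate R\'{e}nyi divergence \cite{FFHT}. The associated
Chernoff information is the optimal error exponent for excluding one of $m$
hypotheses \cite{MNW}. These quantities have been compared with their pairwise
versions in \cite{MNW,NMLW}. Under a separation constraint, those comparisons
return the two-measure value $-\frac12\log(1-\frac14\eps^2)$ for every $m$. We
are not aware of an earlier tight result under pairwise separation for any
$m\ge3$.

Since \eqref{eq:sason} is exact, we strengthen it by removing the restriction
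to two measures. The results are as follows.
\begin{enumerate}
\item Theorem~\ref{thm:locus} gives the exact locus of
$(D(Q\|P_1),\ldots,D(Q\|P_m))$ under constraints $|P_i-P_j|\ge\eps_{ij}$. Its
case $m=2$ is \cite[Theorem~1]{Sason16}, including the binary alphabet. The
alphabet size needed in general is $\frac12m^2+O(m)$, and deciding membership
in the locus is NP-hard.
\item Theorem~\ref{thm:chernoff} gives the minimal Chernoff information of $m$
measures that are pairwise $\eps$-separated. It is strictly increasing in $m$.
In particular, imposing \eqref{eq:sason} on every pair does not describe the
locus for any $m\ge3$ and $\eps\in(0,2)$.
\item Theorem~\ref{thm:pinsker} extends Gilardoni's inequality
$D_\alpha(P_1\|P_2)\ge\frac\alpha2|P_1-P_2|^2$, $\alpha\in(0,1)$
\cite{Gilardoni10}, to $m$ measures. Theorem~\ref{thm:shape} shows that the
constant is optimal for all weights, and finds the shape of the locus as
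$\eps\downarrow0$ and as $\eps\uparrow2$.
\end{enumerate}
The channel coding theorem of \cite{Sason16} is a separate result and is not
considered here.

We take from \cite{Sason16} the plan of first minimizing a R\'{e}nyi divergence
and then reading off supporting hyperplanes. The minimization there is carried
out on a binary alphabet, where $m$ measures cannot be pairwise more than
$2/(m-1)$ apart. We replace it by a duality argument over the orderings of the
$m$ likelihood ratios. The Pinsker-type inequality comes from a dual solution
whose value can be bounded by a telescoping sum for all orderings at once. Its
sharpness comes from a random ordering of intervals of unequal lengths in which
all midpoints are equally far apart on average.

Section~\ref{sec:min} solves the minimization problem, Section~\ref{sec:locus}
determines the locus, and Section~\ref{sec:pinsker} is devoted to the
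Pinsker-type inequality and its consequences. Several proofs are deferred to
the appendices. All logarithms are natural.

\subsection*{Definitions and Notation}

Fix $m\ge2$. Let $\Delta_m$ be the set of probability vectors in $\R^m$, and
$\Pi_m$ the set of permutations of $\{1,\ldots,m\}$; we call $\pi(i)$ the rank
of $i$. The all-ones vector is $\one$, and $x\wedge y=\min\{x,y\}$. Densities
with respect to a dominating measure $\mu$ are written in lower case. As in
\cite{Sason16},
\[
D(Q\|P)=\int q\log\frac qp\,\mathrm d\mu,\qquad
|P-Q|=\int|p-q|\,\mathrm d\mu\in[0,2].
\]

\begin{definition}[Multivariate R\'{e}nyi divergence and Chernoff information]
For mutually absolutely continuous $P_1,\ldots,P_m$ and $\lambda\in\Delta_m$,
let
\[
R_\lambda(P_1,\ldots,P_m)=-\log\int\prod_ip_i^{\lambda_i}\,\mathrm d\mu,\qquad
C(P_1,\ldots,P_m)=\sup_{\lambda\in\Delta_m}R_\lambda(P_1,\ldots,P_m).
\]
We omit the normalizing factor, so that
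$R_{(\alpha,1-\alpha)}(P_1,P_2)=(1-\alpha)D_\alpha(P_1\|P_2)$.
\end{definition}

\begin{definition}[Admissible tuple]
A \emph{separation matrix} $\beps=(\eps_{ij})$ is a symmetric $m\times m$
matrix with zero diagonal and entries in $[0,2)$. We write $\eps$ in place of
$\beps$ when all off-diagonal entries equal $\eps$. A tuple
$(Q,P_1,\ldots,P_m)$ of mutually absolutely continuous probability measures is
\emph{admissible} if $|P_i-P_j|\ge\eps_{ij}$ and $D(Q\|P_i)<\infty$ for all
$i,j$.
\end{definition}

Put $X_i=\mathrm dP_i/\mathrm dQ$, and take expectations under $Q$. Then
\[
D(Q\|P_i)=-\E\log X_i,\qquad |P_i-P_j|=\E|X_i-X_j|=2-2\,\E[X_i\wedge X_j].
\]
Conversely, positive random variables $X_i$ of mean one define mutually
absolutely continuous measures by $\mathrm dP_i=X_i\,\mathrm dQ$. Let
$\eta=(\eta_{ij})_{i\le j}$ with $\eta_{ij}=1-\frac12\eps_{ij}>0$, so that
$\eta_{ii}=1$. Every admissible tuple satisfies
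\begin{equation}\label{eq:overlap}
\E[X_i\wedge X_j]\le\eta_{ij},\qquad 1\le i\le j\le m .
\end{equation}
Jensen's inequality, applied to $\prod_iX_i^{\lambda_i}$, gives the known bound
\begin{equation}\label{eq:jensen}
\sum_i\lambda_iD(Q\|P_i)\ge R_\lambda(P_1,\ldots,P_m).
\end{equation}

\section{Minimization of the Multivariate R\'{e}nyi Divergence under Pairwise
Separation}\label{sec:min}

For $\lambda\in\Delta_m$, define
\[
g_\lambda(\beps)=\inf R_\lambda(P_1,\ldots,P_m),
\]
where $P_1,\ldots,P_m$ range over mutually absolutely continuous probability
measures with $|P_i-P_j|\ge\eps_{ij}$ for all $i,j$.

We attach a multiplier $w_{ij}=w_{ji}\ge0$ to each constraint in
\eqref{eq:overlap}, and write $\ip w\eta=\sum_{i\le j}w_{ij}\eta_{ij}$. For
$x\in(0,\infty)^m$ and $\pi\in\Pi_m$, let
\begin{gather}
\Phi_w(x)=\sum_{i\le j}w_{ij}\,(x_i\wedge x_j),\qquad
b_i^\pi(w)=\sum_{j:\,\pi(j)\le\pi(i)}w_{ij},\nonumber\\
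F_\lambda(w)=\min_{\pi\in\Pi_m}\ \sum_{i:\,\lambda_i>0}\lambda_i
\log\frac{b_i^\pi(w)}{\lambda_i},\label{eq:F}
\end{gather}
where $\log0=-\infty$. The function $F_\lambda$ is concave and upper
semicontinuous.

\begin{lemma}\label{lem:sort}
For $w\ge0$ and $\lambda\in\Delta_m$,
\begin{gather}
\Phi_w(x)\ge e^{F_\lambda(w)}\prod_ix_i^{\lambda_i},\qquad
\forall\,x\in(0,\infty)^m,\label{eq:amgm}\\
\inf_{x\in(0,\infty)^m}\Bigl\{\Phi_w(x)-\sum_i\lambda_i\log x_i\Bigr\}
=1+F_\lambda(w).\label{eq:conj}
\end{gather}
\end{lemma}
\begin{IEEEproof}
We use the sorting formula familiar from the Lov\'{a}sz extension
\cite{Lovasz}. In $\sum_ib_i^\pi(w)x_i$, the weight $w_{ij}$ multiplies
whichever of $x_i,x_j$ has the larger rank. This coordinate is at least
$x_i\wedge x_j$, with equality for all pairs if $\pi$ lists $x$ in
non-increasing order. Hence $\Phi_w(x)=\min_\pi\sum_ib_i^\pi(w)x_i$. The
weighted arithmetic-geometric mean inequality now gives \eqref{eq:amgm}. For
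\eqref{eq:conj}, interchange the two minimizations. For $b\ge0$, the value of
$\inf_{y>0}\{by-\lambda_i\log y\}$ is $\lambda_i+\lambda_i\log(b/\lambda_i)$
if $\lambda_i>0$, and is zero if $\lambda_i=0$.
\end{IEEEproof}

The diagonal constraints in \eqref{eq:overlap} require only $\E X_i\le1$. The
next lemma restores any missing mass at no cost, while keeping mutual absolute
continuity.

\begin{lemma}\label{lem:complete}
Let $X_1,\ldots,X_m$ be positive random variables that take finitely many
values and satisfy \eqref{eq:overlap}. Then some admissible tuple on a finite
alphabet has $D(Q\|P_i)\le-\E\log X_i$ for all $i$.
\end{lemma}
\begin{IEEEproof}
The construction is given in Appendix~\ref{app:dual}.
\end{IEEEproof}

\begin{proposition}\label{prop:dual}
For every separation matrix $\beps$ and every $\lambda\in\Delta_m$,
\begin{equation}\label{eq:dual}
g_\lambda(\beps)=\inf_{\text{admissible tuples}}\ \sum_i\lambda_iD(Q\|P_i)
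=\max_{w\ge0:\ \ip w\eta=1}F_\lambda(w).
\end{equation}
\end{proposition}
\begin{IEEEproof}
This is also proved in Appendix~\ref{app:dual}.
\end{IEEEproof}

Since $F_\lambda(sw)=F_\lambda(w)+\log s$ for $s>0$, every nonzero $w\ge0$
gives the lower bounds
\begin{equation}\label{eq:anyw}
g_\lambda(\beps)\ge F_\lambda(w)-\log\ip w\eta\ge F_\lambda(w)+1-\ip w\eta .
\end{equation}

For equal weights and a common separation $\eps\in(0,2)$, the problem reduces
to one scalar equation. Let $h(t)=m\big/\sum_{k=0}^{m-1}(t+k)^{-1}$ for $t>0$.
The Cauchy--Schwarz inequality gives $h'(t)>1$. Therefore
\[
h(t)-t=\frac{\sum_{k=0}^{m-1}k\,(t+k)^{-1}}{\sum_{k=0}^{m-1}(t+k)^{-1}}
\]
increases strictly from $0$ to $\frac12(m-1)$, and there is a unique $t>0$ with
\begin{equation}\label{eq:t}
h(t)-t=\tfrac14(m-1)(2-\eps).
\end{equation}
With this $t$, put
\begin{equation}\label{eq:Cm}
\xi_k=\frac{h(t)}{t+k-1}\quad(1\le k\le m),\qquad
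C_m(\eps)=-\frac1m\sum_{k=1}^m\log\xi_k .
\end{equation}
Thus $e^{C_m(\eps)}$ is the ratio of the geometric mean to the harmonic mean
of $t,t+1,\ldots,t+m-1$.

\begin{proposition}\label{prop:equal}
Let $Q,P_1,\ldots,P_m$ be mutually absolutely continuous, and suppose that the
average of $|P_i-P_j|$ over the pairs $i<j$ is at least $\eps\in(0,2)$. Then
\begin{equation}\label{eq:equal}
\frac1m\sum_iD(Q\|P_i)\ge C_m(\eps).
\end{equation}
Equality holds if and only if $(X_1,\ldots,X_m)$ is almost surely a
rearrangement of $(\xi_1,\ldots,\xi_m)$, and in that case the average distance
is exactly $\eps$. The measures on $\Pi_m$ given by
\begin{equation}\label{eq:star}
Q^\star(\pi)=\frac1{m!},\qquad P_i^\star(\pi)=\frac{\xi_{\pi(i)}}{m!}
\end{equation}
satisfy $|P_i^\star-P_j^\star|=\eps$ for $i\ne j$ and
$D(Q^\star\|P_i^\star)=C_m(\eps)$ for all $i$. Hence
$g_{\one/m}(\eps)=C_m(\eps)$.
\end{proposition}
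\begin{IEEEproof}
By \eqref{eq:t} and \eqref{eq:Cm},
\begin{equation}\label{eq:xi}
\sum_k\xi_k=m,\qquad
\sum_{k<l}\xi_k\wedge\xi_l=\sum_k(k-1)\xi_k=m\,(h(t)-t)
=\binom m2\Bigl(1-\frac\eps2\Bigr).
\end{equation}
Let $X_{(1)}\ge\cdots\ge X_{(m)}$ be the ordered likelihood ratios, and let
$\rho_k=X_{(k)}/\xi_k$. Then
\[
h(t)\,\E\sum_k\rho_k=t\sum_i\E X_i+\sum_{i<j}\E[X_i\wedge X_j]
\le mt+\binom m2\Bigl(1-\frac\eps2\Bigr)=m\,h(t).
\]
It follows that
\[
\sum_iD(Q\|P_i)-mC_m(\eps)=-\E\sum_k\log\rho_k
\ge\E\sum_k(\rho_k-1-\log\rho_k)\ge0 ,
\]
and the left side vanishes if and only if $\rho_k=1$ almost surely for all
$k$. The statements about distances follow from \eqref{eq:xi} and the symmetry
of \eqref{eq:star}. The last claim follows from Proposition~\ref{prop:dual}.
\end{IEEEproof}

\begin{remark}\label{rem:small}
For $m=2$, \eqref{eq:xi} gives $(\xi_1,\xi_2)=(1+\frac\eps2,1-\frac\eps2)$, so
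$C_2(\eps)=-\frac12\log(1-\frac14\eps^2)$. For $m=3$, equation \eqref{eq:t} is
quadratic in $y=t+1$, and
\[
C_3(\eps)=\tfrac13\log(y^3-y)-\log\bigl(y-\tfrac\eps2\bigr),\qquad
y=\frac{2+\sqrt{4+3\eps^2}}{3\eps}.
\]
\end{remark}

\section{The Locus of $(D(Q\|P_1),\ldots,D(Q\|P_m))$ under Pairwise
Separation}\label{sec:locus}

\begin{question}
Given a separation matrix $\beps$, which vectors in $\R^m$ are equal to
$(D(Q\|P_1),\ldots,D(Q\|P_m))$ for some admissible tuple, and how many letters
are needed to attain them?
\end{question}

Denote the set of these vectors by $\Loc(\beps)$.

\begin{theorem}\label{thm:locus}
For every $m\ge2$ and every separation matrix $\beps$,
\begin{equation}\label{eq:locus}
\Loc(\beps)=\Bigl\{d\in\R^m:\ \sum_i\lambda_id_i\ge
\max_{w\ge0:\ \ip w\eta=1}F_\lambda(w),\quad\forall\,\lambda\in\Delta_m\Bigr\},
\end{equation}
with $F_\lambda$ as in \eqref{eq:F}. Every point of this closed convex set is
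attained by an admissible tuple on an alphabet of size
\[
N_m=\min\bigl\{m!,\ \tfrac12m(m+3)\bigr\}.
\]
\end{theorem}

\begin{IEEEproof}
Let $d$ belong to the closure of $\Loc(\beps)+[0,\infty)^m$. The first three
steps show that $d$ is attained on $N_m$ letters.

\emph{Step 1: an admissible tuple with $D(Q\|P_i)\le d_i$ for all $i$.}
Given an admissible tuple, map each sample point to the first permutation, in
a fixed enumeration of $\Pi_m$, that lists $X_1,\ldots,X_m$ in non-increasing
order. No difference $X_i-X_j$ changes sign within a cell of this map, so all
the distances $|P_i-P_j|$ are preserved. Mutual absolute continuity is also
preserved, and by data processing no relative entropy increases. We call this
operation \emph{merging}; for $m=2$ it is the reduction used in
\cite{FHT,Sason16}.

By merging, for each $n$ there is an admissible tuple on $\Pi_m$ whose relative
entropies are at most $d_i+1/n$. Let $(Q,P_1,\ldots,P_m)$ be a subsequential
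limit. It satisfies the separation constraints, and $D(Q\|P_i)\le d_i$ by lower
semicontinuity. Thus $Q\ll P_i$, although $P_i$ may have mass outside the
support of $Q$. On that support, the ratios $X_i=P_i/Q$ are positive, satisfy
\eqref{eq:overlap}, and have $-\E\log X_i\le d_i$. Lemma~\ref{lem:complete}
gives the required tuple on a finite alphabet.

\emph{Step 2: reduction to $N_m$ letters.}
Merging again leaves at most $m!$ letters. Alternatively, consider the map
\[
x\mapsto\bigl((x_i\wedge x_j)_{i\le j},\,(\log x_i)_i\bigr)\in\R^{m(m+3)/2}
\]
on a compact box in $(0,\infty)^m$ that contains all values of
$X=(X_1,\ldots,X_m)$. Its image is compact and connected. By the
Fenchel--Eggleston theorem \cite[Theorem~18]{Eggleston}, each point in the
convex hull of such a subset of $\R^n$ is a convex combination of at most $n$
of its points. So $X$ can be replaced by a vector with at most $\frac12m(m+3)$
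values, without changing any of $\E X_i$, $\E[X_i\wedge X_j]$ and
$\E\log X_i$. After splitting letters proportionally if necessary, we have an
admissible tuple on exactly $N_m\ge m$ letters, each of positive mass, with
$D(Q\|P_i)\le d_i$.

\emph{Step 3: equality on the same alphabet.}
Fix $i$, and let $s_j=\operatorname{sgn}(P_i-P_j)\in\R^{N_m}$ for $j\ne i$.
Since $m-1<N_m$, there is a vector $v\ne0$ orthogonal to the all-ones vector
and to $m-2$ of the $s_j$. Choose its sign so that its inner product with the
remaining $s_j$ is non-negative. For $\tau\ge0$ and $j\ne i$,
\[
|P_i+\tau v-P_j|\ge\ip{s_j}{P_i+\tau v-P_j}\ge|P_i-P_j| .
\]
The vector $P_i+\tau v$ is a positive probability vector until the first time
$\tau_0<\infty$ at which a coordinate vanishes. On $[0,\tau_0)$ the function
$D(Q\|P_i+\tau v)$ is continuous, and it tends to infinity at $\tau_0$. It
therefore equals $d_i$ for some $\tau$. Replace $P_i$ by this measure, and do
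so for $i=1,\ldots,m$ in turn. The final tuple is admissible and attains $d$.

\emph{Step 4: supporting hyperplanes.}
Steps 1--3 show that $\Loc(\beps)$ is closed and equals
$\Loc(\beps)+[0,\infty)^m$. It is non-empty by Proposition~\ref{prop:dual}. It
is also convex: if two admissible tuples are placed on disjoint alphabets and
mixed with common weights, then all distances and relative entropies are
averaged with those weights. By the separation theorem, $\Loc(\beps)$ is the
intersection of the half-spaces
$\{d:\ip\lambda d\ge\inf_{d'\in\Loc(\beps)}\ip\lambda{d'}\}$ over
$\lambda\in\Delta_m$. Proposition~\ref{prop:dual} evaluates these infima, and
\eqref{eq:locus} follows.
\end{IEEEproof}

For $m=2$ we have $N_2=2$, and \eqref{eq:dual} turns \eqref{eq:locus} into
\eqref{eq:sason}. The next two results limit how far Theorem~\ref{thm:locus}
can be simplified. The first shows that $N_m$ is optimal up to a factor
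$1+O(1/m)$. The second rules out a polynomial-time membership test for general
separation matrices, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:alphabet}
For every $m\ge3$, there are a separation matrix $\beps$ and a point of
$\Loc(\beps)$ that is not attained on fewer than $\frac12m(m-1)$ letters.
\end{proposition}

\begin{proposition}\label{prop:hard}
Given $m$ and a rational separation matrix $\beps$, it is NP-hard to decide
whether $\bigl(\frac12\log\frac43\bigr)\one\in\Loc(\beps)$.
\end{proposition}
\begin{IEEEproof}
Both propositions are derived in Appendix~\ref{app:lower} from the equality
case of Proposition~\ref{prop:equal}.
\end{IEEEproof}

\subsection*{The Diagonal of the Locus and the Minimal Multivariate Chernoff
Information}

Suppose that $n$ independent samples are drawn from one of the mutually
absolutely continuous measures $P_1,\ldots,P_m$, chosen with positive prior
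probabilities. An observer has to name a measure that did not produce them.
Mishra, Nussbaum and Wilde \cite{MNW} proved that the least error probability
is $\exp(-nC(P_1,\ldots,P_m)+o(n))$. The next theorem gives the exact exponent
that pairwise separation guarantees.

\begin{theorem}\label{thm:chernoff}
For $m\ge2$ and $\eps\in(0,2)$,
\[
\min_{|P_i-P_j|\ge\eps,\ \forall\,i\ne j}C(P_1,\ldots,P_m)
=\min\{r:\ r\one\in\Loc(\eps)\}=C_m(\eps),
\]
where $C_m(\eps)$ is given by \eqref{eq:t} and \eqref{eq:Cm}. Both minima are
attained by \eqref{eq:star}, and $C_{m+1}(\eps)>C_m(\eps)$.
\end{theorem}
\begin{IEEEproof}
The value of the second minimum is immediate from
Proposition~\ref{prop:equal}. Separated measures satisfy
$C\ge R_{\one/m}\ge g_{\one/m}(\eps)=C_m(\eps)$. For the measures in
\eqref{eq:star}, inequality \eqref{eq:jensen} gives $R_\lambda\le C_m(\eps)$
for every $\lambda$. This determines the first minimum.

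Now take \eqref{eq:star} for $m+1$ measures and discard $P^\star_{m+1}$. The
remaining relative entropies equal $C_{m+1}(\eps)$. Since $X_1$ takes $m+1$
distinct values, \eqref{eq:equal} is strict for this tuple.
\end{IEEEproof}

In particular, for $m\ge3$ the point $C_2(\eps)\one$ lies outside
$\Loc(\eps)$, although each pair of its coordinates satisfies
\eqref{eq:sason}.

\section{A Sharp Pinsker-Type Inequality for Several Measures}
\label{sec:pinsker}

\subsection{New Lower Bound}

For $\lambda\in\Delta_m$ let $S_k=\sum_i\lambda_i^k$ and
$\lambda_{\max}=\max_i\lambda_i$. Define
\[
\psi(\theta)=\log\frac{\sinh(\theta/2)}{\theta/2}\quad(\theta>0),\qquad
\psi(0)=0 .
\]

\begin{theorem}\label{thm:pinsker}
Let $P_1,\ldots,P_m$ be mutually absolutely continuous, let
$\lambda\in\Delta_m$ with $\lambda_{\max}<1$, and put
$T=\sum_{i<j}\lambda_i\lambda_j|P_i-P_j|$. Then
\begin{align}
R_\lambda(P_1,\ldots,P_m)
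&\ge\sup_{\theta>0}\Bigl\{\tfrac12\theta T-\psi(\theta)
+\sum_i\lambda_i\psi(\lambda_i\theta)\Bigr\}\label{eq:psi}\\
&\ge\frac{3\,T^2}{2\,(1-S_3)} .\label{eq:pinsker}
\end{align}
\end{theorem}

\begin{remark}
For $\lambda=(\alpha,1-\alpha)$ we have $1-S_3=3\alpha(1-\alpha)$, and
\eqref{eq:pinsker} is Gilardoni's inequality \cite[Corollary~6]{Gilardoni10}.
The constant has a classical origin. The quantity $(1-S_3)/12$ is the variance
of normalized mid-ranks in the presence of ties, and a quadratic relative of
\eqref{eq:pinsker} is the bound on Gini's mean difference by $2/\sqrt3$ times
the standard deviation \cite{Glasser}.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pinsker}]
Indices of weight zero may be discarded, so assume that all $\lambda_i>0$. Let
$U$ be uniform on $[0,1]$, and for $\theta>0$ put
\[
a(\theta)=\frac\theta{e^\theta-1}\in(0,1),\qquad V_\theta=a(\theta)+\theta U .
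\]
We have $a(\theta)+\theta=e^\theta a(\theta)$ and
$\log a(\theta)=-\frac\theta2-\psi(\theta)$. Integration then gives
\begin{equation}\label{eq:V}
\E\frac1{V_\theta}=1,\qquad
\E\log V_\theta=a(\theta)+\frac\theta2-1-\psi(\theta).
\end{equation}
Fix $\theta$, and write $a=a(\theta)$ and $a_i=a(\lambda_i\theta)$. We apply
\eqref{eq:anyw} with $\eps_{ij}=|P_i-P_j|$ and the positive multipliers
\[
w_{ii}=\lambda_i(1+a-a_i),\qquad w_{ij}=\theta\lambda_i\lambda_j\quad(i\ne j).
\]
Given $\pi$, let $s_i=\sum_{j:\,\pi(j)<\pi(i)}\lambda_j$. The first identity in
\eqref{eq:V}, at $\lambda_i\theta$, shows that
\[
\frac{b_i^\pi(w)}{\lambda_i}=1+a+\theta s_i-a_i
=\E\,\frac{a+\theta(s_i+\lambda_iU)}{a_i+\lambda_i\theta U}.
\]
By Jensen's inequality,
\[
\lambda_i\log\frac{b_i^\pi(w)}{\lambda_i}\ge
\int_{s_i}^{s_i+\lambda_i}\log(a+\theta u)\,\mathrm du
-\lambda_i\,\E\log V_{\lambda_i\theta}.
\]
For every $\pi$, the intervals $[s_i,s_i+\lambda_i]$ tile $[0,1]$, so the
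integrals add up to $\E\log V_\theta$. By \eqref{eq:V},
\[
F_\lambda(w)\ge a-\sum_i\lambda_ia_i+\tfrac12\theta(1-S_2)-\psi(\theta)
+\sum_i\lambda_i\psi(\lambda_i\theta).
\]
On the other hand,
\[
\ip w\eta-1=a-\sum_i\lambda_ia_i+\tfrac12\theta(1-S_2)-\tfrac12\theta T .
\]
Subtracting and using \eqref{eq:anyw} proves \eqref{eq:psi}.

Next, $\psi'(\theta)=\frac12\coth\frac\theta2-\frac1\theta\le\frac\theta{12}$,
so $\psi(\theta)-\psi(\lambda_i\theta)\le\frac1{24}(1-\lambda_i^2)\theta^2$.
The expression in braces in \eqref{eq:psi} is therefore at least
$\frac12\theta T-\frac1{24}(1-S_3)\theta^2$. The supremum of this quadratic is
\eqref{eq:pinsker}.
\end{IEEEproof}

\subsection{Sharpness, and Application to the Shape of the Locus}

When all distances are at least $\eps$, inequality \eqref{eq:pinsker} gives
$R_\lambda\ge\kappa(\lambda)\eps^2$, where
\[
\kappa(\lambda)=\frac{3\,(1-S_2)^2}{8\,(1-S_3)} .
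\]
We set $\kappa=0$ at the vertices of $\Delta_m$; this makes $\kappa$
continuous, since $0\le\kappa\le\frac38(1-S_2)$. To match the bound we need
measures whose distances are all equal, although their weights are not. They
are supplied by the following lemma.

\begin{lemma}\label{lem:order}
Let $\lambda_1,\ldots,\lambda_n>0$, $n\ge2$, have sum $\Lambda$. Intervals of
these lengths can be placed side by side on $[-\frac\Lambda2,\frac\Lambda2]$ in
a random order, so that the vector $Z$ of their midpoints has the same law as
$-Z$, and $\E|Z_i-Z_j|$ has the same value $c\le\frac\Lambda2$ for all
$i\ne j$.
\end{lemma}
\begin{IEEEproof}
For $n=2$, choose the two orders with equal probability; then
$c=\frac\Lambda2$. Let $n\ge3$ and argue by induction. For a given $k$, arrange
the intervals other than $k$ in a block as in the lemma. Their common mean
distance is $c_k\le\frac12(\Lambda-\lambda_k)<\frac\Lambda2$. Attach interval
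$k$ to the left or the right of the block by an independent fair coin. The
resulting law is symmetric. The midpoint of interval $k$ lies outside the
block, at distance $\frac\Lambda2$ from its center, so
$\E|Z_k-Z_j|=\frac\Lambda2$ for all $j\ne k$.

Now choose $k$ at random, with probability $p_k=\delta/(\frac\Lambda2-c_k)$,
where $\delta>0$ is the normalizing constant. For every $i\ne j$,
\[
\tfrac\Lambda2-\E|Z_i-Z_j|=\sum_{k\notin\{i,j\}}
p_k\bigl(\tfrac\Lambda2-c_k\bigr)=(n-2)\,\delta ,
\]
which is positive and does not depend on the pair.
\end{IEEEproof}

Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, and define
\begin{align*}
\mathcal K&=\{d\in\R^m:\ \ip\lambda d\ge\kappa(\lambda),\
\forall\,\lambda\in\Delta_m\},
&\gamma(\eps)&=-\tfrac49\log\bigl(1-\tfrac94\eps^2\bigr),\\
\mathcal M&=\operatorname{conv}\{\one-e_1,\ldots,\one-e_m\}+[0,\infty)^m,
&\ell(\eps)&=-\log\bigl(1-\tfrac12\eps\bigr).
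\end{align*}

\begin{theorem}\label{thm:shape}
For all $m\ge2$ and $\lambda\in\Delta_m$,
\begin{align}
\kappa(\lambda)\,\eps^2\le g_\lambda(\eps)&\le\kappa(\lambda)\,\gamma(\eps),
&&0<\eps<\tfrac23,\label{eq:small}\\
(1-\lambda_{\max})\,\ell(\eps)-\tfrac32\le g_\lambda(\eps)
&\le(1-\lambda_{\max})\,\ell(\eps),&&0<\eps<2.\label{eq:large}
\end{align}
In the same respective ranges of $\eps$,
\begin{equation}\label{eq:incl}
\gamma(\eps)\,\mathcal K\subseteq\Loc(\eps)\subseteq\eps^2\,\mathcal K,\qquad
\ell(\eps)\,\mathcal M\subseteq\Loc(\eps)\subseteq
\ell(\eps)\,\mathcal M-\tfrac32\one .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The estimates are carried out in Appendix~\ref{app:shape}.
\end{IEEEproof}

Since $\gamma(\eps)=\eps^2+O(\eps^4)$, the constant in \eqref{eq:pinsker}
cannot be increased for any $\lambda$. The second pair of inclusions in
\eqref{eq:incl} places the locus within $\frac32$ nats of a polyhedron in each
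coordinate. For $m=2$, this accounts for the flattening of the boundary as
$\eps\uparrow2$ that was observed numerically in \cite{Sason16}.

\begin{remark}
For $m\ge3$ and general weights, we do not have a closed form for
$g_\lambda(\eps)$ at a fixed $\eps$; its exact value is the maximum in
\eqref{eq:dual}. Propositions~\ref{prop:alphabet} and~\ref{prop:hard} use
unequal separations, so they do not exclude a simpler answer when all
separations are equal.
\end{remark}

\subsection{An Example: Excluding One of Many Hypotheses}

Taking equal weights in \eqref{eq:small} gives
\[
C_m(\eps)=\frac{3(m-1)}{m+1}\cdot\frac{\eps^2}8+O(\eps^4),
\]
uniformly in $m$. For small $\eps$, the guaranteed exponent thus exceeds the
pairwise bound $C_2(\eps)$ by the factor $3(m-1)/(m+1)$. For fixed $\eps$, the
bound \eqref{eq:psi} becomes exact as $m$ grows.

\begin{corollary}
For $\eps\in(0,2)$,
\[
\lim_{m\to\infty}C_m(\eps)=C_\infty(\eps)\triangleq
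\sup_{\theta>0}\bigl\{\tfrac14\theta\eps-\psi(\theta)\bigr\}.
\]
\end{corollary}
\begin{IEEEproof}
Apply \eqref{eq:psi} with equal weights to \eqref{eq:star}. As $\psi\ge0$, this
gives $C_m(\eps)\ge\frac14\theta\eps(1-\frac1m)-\psi(\theta)$ for every
$\theta>0$, so the limit is at least $C_\infty(\eps)$.

The derivative $\psi'(\theta)=\frac12-\frac{1-a(\theta)}\theta$ is continuous,
with limits $0$ at zero and $\frac12$ at infinity. Choose $\theta$ with
$4\psi'(\theta)=\eps$, and let $X_1,\ldots,X_m$ be independent copies of
$1/V_\theta$. They have mean one by \eqref{eq:V}, and for $i\ne j$,
\[
\E[X_i\wedge X_j]=\int_0^1\frac{2u\,\mathrm du}{a(\theta)+\theta u}
=\frac{2(1-a(\theta))}\theta=1-\frac\eps2 .
\]
The corresponding tuple is admissible. Hence
$C_m(\eps)\le\E\log V_\theta=\frac14\theta\eps-\psi(\theta)\le C_\infty(\eps)$.
\end{IEEEproof}

The following table lists the exponents, in nats, at the four separations
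considered in \cite{Sason16}.
\begin{center}
\begin{tabular}{l|cccc}
$\eps$ & 1.00 & 1.40 & 1.80 & 1.98\\ \hline
$C_2(\eps)$ (pairwise bound) & 0.144 & 0.337 & 0.830 & 1.959\\
$C_3(\eps)$ & 0.210 & 0.481 & 1.156 & 2.667\\
$C_\infty(\eps)$ & 0.409 & 0.898 & 1.996 & 4.298
\end{tabular}
\end{center}

\appendices

\section{Proofs of Lemma~\ref{lem:complete} and Proposition~\ref{prop:dual}}
\label{app:dual}

\subsection{Proof of Lemma~\ref{lem:complete}}

Let $c=\frac12\min_{j\le k}\eta_{jk}>0$, and suppose that $r=\E X_i<1$ for some
$i$. For small $\tau>0$, let $Y$ be independent of $X$, with
\[
Y=\begin{cases}
c & \text{with probability }\tau/c,\\
y_\tau\triangleq\frac1c+\frac1\tau\bigl(\frac1r-1\bigr)
 & \text{with probability }\tau,\\
1 & \text{with probability }1-\tau-\tau/c .
\end{cases}
\]
Then $\E Y=1/r$, so $\E[X_iY]=1$. Since $y_\tau\to\infty$ as $\tau\downarrow0$,
we can fix $\tau$ so that
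\[
\E\log Y=\tau\bigl(\log y_\tau+\tfrac1c\log c\bigr)>0 .
\]
For $j\ne i$, bound $(X_iY)\wedge X_j$ in the three cases by $cX_i$, $X_j$ and
$X_i\wedge X_j$, respectively. As $\E X_i\le1$, $\E X_j\le1$ and
$\eta_{ij}\ge2c$,
\[
\E[(X_iY)\wedge X_j]\le\tau+\tau+\Bigl(1-\frac\tau c\Bigr)\eta_{ij}
\le\eta_{ij}.
\]
Replacing $X_i$ by $X_iY$ therefore preserves \eqref{eq:overlap} and decreases
$-\E\log X_i$. After at most $m$ replacements, all the variables have mean one.
They are still positive and finitely valued, so they define the required tuple.

\subsection{Proof of Proposition~\ref{prop:dual}}

Let $I$ and $G$ denote the infimum and the maximum in \eqref{eq:dual}. The
maximum exists and is finite, because $F_\lambda$ is upper semicontinuous on a
compact simplex and is finite when all $w_{ij}>0$. By scaling and the
inequality $\log s\le s-1$,
\begin{equation}\label{eq:Gw}
G\ge F_\lambda(w)+1-\ip w\eta,\qquad\forall\,w\ge0 .
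\end{equation}

Take $x=(p_1,\ldots,p_m)$ in \eqref{eq:amgm} and integrate over the common
support. For separated measures this gives
$\ip w\eta\ge\exp(F_\lambda(w)-R_\lambda)$. Together with \eqref{eq:jensen}, it
shows that $G\le g_\lambda(\beps)\le I$.

It remains to prove $I\le G$. Let $\mathcal C$ be the set of pairs $(y,r)$,
with $y=(y_{ij})_{i\le j}$, for which some positive, finitely valued random
vector $X$ satisfies
\[
\E[X_i\wedge X_j]\le y_{ij}\quad(i\le j),\qquad
-\sum_i\lambda_i\E\log X_i\le r .
\]
Mixing the laws of two such vectors shows that $\mathcal C$ is convex. It is
also preserved when any coordinate is increased. Suppose that $(\eta,G)$ is not
in its closure. Strict separation, tested on constant vectors $X$, yields
$w\ge0$ and $\beta\ge0$ with
\[
\ip w\eta+\beta G<\inf_{x\in(0,\infty)^m}
\Bigl\{\Phi_w(x)-\beta\sum_i\lambda_i\log x_i\Bigr\}.
\]
If $\beta=0$, the right side is zero and the left side is non-negative, which
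is impossible. So we may normalize $\beta=1$. The right side is then
$1+F_\lambda(w)$ by \eqref{eq:conj}, and this contradicts \eqref{eq:Gw}.

Consequently, for each $\delta>0$ the pair $((1+\delta)\eta,\,G+\delta)$
belongs to $\mathcal C$. If $X$ is a corresponding vector, then $X/(1+\delta)$
satisfies \eqref{eq:overlap}. Lemma~\ref{lem:complete} gives
$I\le G+\delta+\log(1+\delta)$, and we let $\delta\downarrow0$.

\section{Proofs of Propositions~\ref{prop:alphabet} and~\ref{prop:hard}}
\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:alphabet}}

Fix $\eps\in(0,2)$, and let $\xi_1>\cdots>\xi_m$ be as in \eqref{eq:Cm}. For
$\pi\in\Pi_m$, put $v^\pi=(\xi_{\pi(i)}\wedge\xi_{\pi(j)})_{i\le j}$. Let
$\mathcal V$ be the linear span of these vectors. We first show that
\begin{equation}\label{eq:dim}
\dim\mathcal V\ge\binom{m+1}2-1 .
\end{equation}
Let $c=(c_{ij})_{i\le j}$ be orthogonal to $\mathcal V$, and write
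$c_{ji}=c_{ij}$. Suppose that $i$ and $j$ have ranks $k$ and $k+1$, and let $J$
be the set of indices of rank less than $k$. Exchanging $i$ and $j$ decreases
$\ip c{v^\pi}$ by
\[
(\xi_k-\xi_{k+1})\Bigl(c_{ii}-c_{jj}+\sum_{l\in J}(c_{il}-c_{jl})\Bigr),
\]
which must be zero. The choice $J=\emptyset$ shows that the diagonal entries of
$c$ are equal. The choices $J=\{l\}$ then show that the off-diagonal entries
are equal. So $\mathcal V^\perp$ lies in a two-dimensional space. It is a
proper subspace of it, because $\sum_iv^\pi_{ii}=m\ne0$. This proves
\eqref{eq:dim}.

Let $\mathcal Y$ be the set of vectors $y=\sum_\pi\nu(\pi)v^\pi$ with all
$\nu(\pi)>0$ and all $y_{ii}=1$. The uniform $\nu$ shows that $\mathcal Y$ is
non-empty. A linear map is open onto its range, so $\mathcal Y$ is relatively
open in the affine space $\{y\in\mathcal V:\ y_{ii}=1,\ \forall\,i\}$. By
\eqref{eq:dim}, this space has dimension at least $\binom m2-1$. The convex
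hull of fewer than $\binom m2$ of the vectors $v^\pi$ has smaller dimension,
and there are finitely many such hulls. Choose $y\in\mathcal Y$ outside all of
them, with coefficients $\nu$.

Summing the diagonal entries of $y$ shows that $\nu$ is a probability measure.
Put $Q=\nu$ and $P_i(\pi)=\xi_{\pi(i)}\nu(\pi)$, and define
\[
\eps_{ij}=|P_i-P_j|=2-2y_{ij},\qquad d_i=D(Q\|P_i).
\]
Then $d\in\Loc(\beps)$. The $\eps_{ij}$, $i<j$, have average $\eps$ by
\eqref{eq:xi}, and the $d_i$ have average $C_m(\eps)$.

Consider any tuple on $n$ letters that is admissible for $\beps$ and attains
$d$. It achieves equality in \eqref{eq:equal}. Its average distance is thus
$\eps$, which forces each distance to equal $\eps_{ij}$, so
$\E[X_i\wedge X_j]=y_{ij}$. Moreover, its likelihood ratios at each letter of
positive mass form a rearrangement of $\xi$. Hence $y$ is a convex combination
of at most $n$ of the $v^\pi$, and $n\ge\binom m2$.

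\subsection{Proof of Proposition~\ref{prop:hard}}

The cut polytope $\mathrm{CUT}_n$ consists of the vectors
$(\Pr[\sigma_i\ne\sigma_j])_{i<j}$, where $\sigma$ is a random element of
$\{-1,1\}^n$. Deciding whether a rational vector $(c_{ij})_{i<j}$ with entries
in $[0,1]$ belongs to $\mathrm{CUT}_n$ is NP-hard; see \cite{Pitowsky} for the
linearly equivalent correlation polytope, and \cite{DezaL}. Given such a
vector, take $m=2n$ indices $(i,s)$ with $s=\pm1$, and set
\[
\eps_{(i,1),(i,-1)}=1,\qquad\eps_{(i,s),(j,s)}=c_{ij},\qquad
\eps_{(i,s),(j,-s)}=1-c_{ij}\quad(i<j).
\]
Note that $C_2(1)=\frac12\log\frac43$. We claim that
$C_2(1)\one\in\Loc(\beps)$ if and only if $c\in\mathrm{CUT}_n$.

Suppose that $\sigma$ represents $c$. After multiplying $\sigma$ by an
independent fair sign, each $\sigma_i$ is uniform. The likelihood ratios
\begin{equation}\label{eq:cut}
X_{(i,s)}=1+\tfrac12s\sigma_i
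\end{equation}
then give relative entropies equal to $C_2(1)$, and distances
$|P_{(i,s)}-P_{(j,s')}|=\Pr[s\sigma_i\ne s'\sigma_j]$. So the tuple is
admissible.

Conversely, let an admissible tuple attain $C_2(1)\one$. Each triple
$(Q,P_{(i,1)},P_{(i,-1)})$ achieves equality in \eqref{eq:equal} for two
measures. By Remark~\ref{rem:small}, \eqref{eq:cut} holds for some random signs
$\sigma_i$. The other constraints now read
$\Pr[\sigma_i\ne\sigma_j]\ge c_{ij}$ and $\Pr[\sigma_i=\sigma_j]\ge1-c_{ij}$.
Both must be equalities, so $c\in\mathrm{CUT}_n$.

\section{Proof of Theorem~\ref{thm:shape}}\label{app:shape}

\emph{Small separation.}
The lower bound in \eqref{eq:small} follows from Theorem~\ref{thm:pinsker}, and
is trivial at the vertices of $\Delta_m$. For the upper bound, assume first
that all $\lambda_i>0$. Take $Z$ and $c$ from Lemma~\ref{lem:order}, with
$\Lambda=1$. For every order of the intervals,
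\[
\frac1{12}=\int_{-1/2}^{1/2}u^2\,\mathrm du
=\sum_i\Bigl(\lambda_iZ_i^2+\frac{\lambda_i^3}{12}\Bigr),\qquad
\sum_j\lambda_j\operatorname{sgn}(Z_i-Z_j)=2Z_i .
\]
Therefore
\[
\sum_{i<j}\lambda_i\lambda_j|Z_i-Z_j|
=\sum_i\lambda_iZ_i\sum_j\lambda_j\operatorname{sgn}(Z_i-Z_j)
=2\sum_i\lambda_iZ_i^2=\frac{1-S_3}6 .
\]
The expectation of the left side is $\frac12c\,(1-S_2)$, so
\[
c=\frac{1-S_3}{3(1-S_2)}\ge\frac13 .
\]
Put $X_i=1+\eps Z_i/c$. Since $|\eps Z_i/c|\le\frac32\eps<1$, these variables
are positive. They have mean one and $\E|X_i-X_j|=\eps$ for $i\ne j$, so they
define an admissible tuple. By the symmetry of $Z$ and the convexity of
$u\mapsto-\log(1-u)$ on $[0,\frac94\eps^2]$,
\[
D(Q\|P_i)=-\tfrac12\,\E\log\Bigl(1-\frac{\eps^2Z_i^2}{c^2}\Bigr)
\le\frac{\gamma(\eps)\,\E Z_i^2}{2c^2}.
\]
Hence
$g_\lambda(\eps)\le\gamma(\eps)(1-S_3)/(24c^2)=\kappa(\lambda)\gamma(\eps)$.

For general $\lambda$, let $\lambda'=(1-\tau)\lambda+\frac\tau m\one$ with
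$\tau\in(0,1)$. Relative entropies are non-negative, so \eqref{eq:dual} gives
$(1-\tau)g_\lambda(\eps)\le g_{\lambda'}(\eps)\le\kappa(\lambda')\gamma(\eps)$.
Let $\tau\downarrow0$ and use the continuity of $\kappa$.

\emph{Large separation.}
Write $\ell=\ell(\eps)$ and $\beta=1-\lambda_{\max}$, and choose $k$ with
$\lambda_k=\lambda_{\max}$. The constants $X_k=1$ and $X_j=e^{-\ell}$, $j\ne k$,
satisfy \eqref{eq:overlap}. By Lemma~\ref{lem:complete} and \eqref{eq:dual},
$g_\lambda(\eps)\le\beta\ell$.

For the lower bound, take $w_{ii}=\lambda_i$ and
$w_{ij}=e^\ell\lambda_i\lambda_j$ for $i\ne j$. Then
$\ip w\eta=1+\frac12(1-S_2)\le\frac32$. Given $\pi$, let $s_i$ be as in the
proof of Theorem~\ref{thm:pinsker}. We have
$s_i\ge\max\{u-\lambda_{\max},0\}$ for $u\in[s_i,s_i+\lambda_i]$. Thus, with
$0\log0=0$,
\[
\sum_{i:\,\lambda_i>0}\lambda_i\log\frac{b_i^\pi(w)}{\lambda_i}
=\sum_i\lambda_i\log(1+e^\ell s_i)
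\ge\int_0^\beta\log(e^\ell u)\,\mathrm du
=\beta\ell+\beta\log\beta-\beta\ge\beta\ell-1 .
\]
By \eqref{eq:anyw},
$g_\lambda(\eps)\ge\beta\ell-1-\log\frac32>\beta\ell-\frac32$. This proves
\eqref{eq:large}.

\emph{The inclusions.}
Since $\min_k\ip\lambda{\one-e_k}=1-\lambda_{\max}$, the set $\mathcal M$
consists of all $d$ with $\ip\lambda d\ge1-\lambda_{\max}$ for every
$\lambda\in\Delta_m$. Now \eqref{eq:incl} follows from \eqref{eq:small},
\eqref{eq:large}, Proposition~\ref{prop:dual} and Theorem~\ref{thm:locus}.

\end{document}
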